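# Sum-free sets of density above 5/16 lie in an arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a sum-free subset of density $\alpha>5/16$ in a finite abelian group $G$. We prove that some homomorphism $G\to\mathbb R/\mathbb Z$ maps $A$ into $[\alpha,1-\alpha]$. Both the constant and the arc are best possible. If every prime factor of $|G|$ is at least $41$, then $\alpha\ge 3/10$ suffices. For $\mathbb F_p^n$ with $p\equiv2\pmod 3$ and $p\ge41$, structure was previously known down to density $\frac13-\frac2{3p}$, and for $\mathbb F_p$ with $p$ large down to density $0.313$. We also go slightly below the known thresholds for $p=5,11,17,23,29$.

## 1. Introduction

A subset $A$ of a finite abelian group $G$ is *sum-free* if $(A+A)\cap A=\emptyset$. Throughout, $\alpha=|A|/|G|$.

### Previous results

Let $p=3m-1$ be an odd prime. The largest sum-free subsets of $\mathbb F_p^n$ are the sets $\lambda^{-1}\{m,\dots,2m-1\}$, where $\lambda$ is a nonzero linear form. Their subsets are called *normal*. Versteegen [V] proved that a sum-free set $A$ is normal if $|A|\ge(m-\frac12+\frac1p)p^{n-1}$, or if $p=5$ and $|A|>1.2\cdot5^{n-1}$. Reiher and Zotova found the exact thresholds for normality.

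- **[RZ1]** For $p\ge11$, a non-normal sum-free set has size at most $(m-1)p^{n-1}$, and the extremal sets are classified. In particular, every sum-free set of size at least $(m-1)p^{n-1}$ lies in $\lambda^{-1}\{m-1,\dots,2m-1\}$ for some linear form $\lambda$.
- **[RZ2]** For $p=5$ and $n\ge3$, every sum-free set of size at least $28\cdot5^{n-3}$ is normal or a *VL-set*. A VL-set is a set isomorphic to $Y\times\mathbb F_5^{n-3}$, where $Y$ is the $28$-element set of Lev and Versteegen recalled in Section 5.

The range of densities in [RZ1] ends at $\frac13-\frac2{3p}$, so it shrinks to a point as $p$ grows. A range independent of $p$ was known for $n=1$. Lev [L] proved that a sum-free set $A\subseteq\mathbb F_p$ with $\alpha>0.33$ lies in a dilate of $[\,|A|,\,p-|A|\,]$. For sufficiently large $p$ the constant was lowered to $0.324$ by Deshouillers and Freiman [DF], to $0.318$ by Deshouillers and Lev [DL], and to $0.313$ by Candela, González-Sánchez and Grynkiewicz [CGG].

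In $\mathbb F_2^n$, Davydov and Tombak [DT] showed that a sum-free set of density above $5/16$ lies in the complement of a hyperplane. In general abelian groups, the maximum size is known by Green and Ruzsa [GR], and the sets of maximum size by Balasubramanian, Prakash and Ramana [BPR].

### New results

Consider the following property of $A$:
$$\text{there is a homomorphism }\varphi:G\to\mathbb R/\mathbb Z\text{ with }\varphi(A)\subseteq[\alpha,1-\alpha].\tag{$*$}$$

**Theorem 1.** *Let $A$ be a sum-free subset of a finite abelian group $G$.*

*(a) If $\alpha\ge5/16$, then $(*)$ holds or $A$ is a union of five cosets of a subgroup of index $16$. In particular, $(*)$ holds whenever $\alpha>5/16$.*

*(b) If $\alpha\ge3/10$ and every prime factor of $|G|$ is at least $41$, then $(*)$ holds.*

The constant $5/16$ is optimal. The sum-free set $\{e_1,e_2,e_3,e_4,e_1+e_2+e_3+e_4\}\subset\mathbb F_2^4$ has five elements summing to $0$, so $\varphi$ cannot equal $1/2$ on all of them. We do not claim that $3/10$ is optimal.

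**Corollary 2.** *Let $p\ge41$ be prime and $n\ge1$. If $A\subseteq\mathbb F_p^n$ is sum-free and $|A|\ge0.3\,p^n$, then some linear form maps $A$ into $\{\ell,\dots,p-\ell\}$, where $\ell=\lceil|A|/p^{n-1}\rceil$.*

*Moreover, let $k$ be any integer with $0.3p\le k\le(p+1)/3$. The largest size of a sum-free set contained in no set $\lambda^{-1}\{k+1,\dots,p-k-1\}$ is exactly $kp^{n-1}$.*

For $p=3m-1$, the single value $k=m-1$ gives the bound of [RZ1]. Corollary 2 gives the exact answer for about $p/30$ values of $k$, and for both residue classes of $p$ modulo $3$. Even for $n=1$, it replaces "$0.313$ and $p$ sufficiently large" by "$0.3$ and $p\ge41$".

Five odd primes $p\equiv2\pmod3$ lie below $41$. For these we also pass the Reiher–Zotova thresholds. Here the gain is a very small constant, and the proof uses [RZ1] and [RZ2].

**Theorem 3.** *There is an absolute constant $\varepsilon>0$ such that the following hold for all $n\ge3$ and all sum-free $A\subseteq\mathbb F_p^n$.*

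*(a) If $p=5$ and $\alpha\ge\frac{28}{125}-\varepsilon$, then $A$ is normal or is contained in a VL-set.*

*(b) If $p\in\{11,17,23,29\}$ and $\alpha\ge\frac13-\frac2{3p}-\varepsilon$, then $(*)$ holds.*

### Method and credit

The usual argument gives a nontrivial Fourier coefficient of size $\alpha^2/(1-\alpha)$, which is about $0.142$ at $\alpha=5/16$. In Section 2 we raise this to more than $0.182$. Section 3 shows that such a coefficient forces $(*)$ unless the character has order $2$ or $4$. Section 4 treats these two orders.

The use of triple intersections and the third additive energy to enlarge a Fourier coefficient follows Lev and Shkredov [LS]. The particular square in Lemma 5 was suggested by the Krein condition for the Clebsch graph; see [R] for a related inequality on triangle-free graphs. Playing $A\cap(A+a)=\emptyset$ against a large coefficient is an idea from [L] and [DL], and Lemma 7 appears in [DL] for $\mathbb F_p$.

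We use **Kneser's theorem** [K] in the following form. If $X,X'\subseteq G$ are nonempty and $H$ is the stabiliser of $X+X'$, then $|X+X'|\ge|X+H|+|X'+H|-|H|$.

We write $\mathbb E$ for the uniform average, $\hat f(\gamma)=\mathbb E\,f\bar\gamma$, and $\sum'$ for a sum over nontrivial characters.

## 2. A large Fourier coefficient

Put $z_\gamma=\widehat{1_A}(\gamma)/\alpha$, so that $z=1$ at the trivial character.

**Proposition 4.** *Let $A\subseteq G$ be sum-free.*

*(a) If $\alpha\ge5/16$, then $|z_\gamma|>7/12$ for some nontrivial $\gamma$.*

*(b) If $\alpha\ge3/10$ and all prime factors of $|G|$ are at least $41$, then $|z_\gamma|>0.597$ for some nontrivial $\gamma$.*

Let $A$ be nonempty and sum-free, and suppose that $|z_\gamma|\le R$ for all nontrivial $\gamma$. Define
$$s(x)=\frac{|A\cap(A+x)|}{|A|},\qquad M_k=\mathbb E\,s^k,\qquad \delta=\frac{|A\setminus(-A)|}{|G|},\qquad Q=\sum_\gamma|z_\gamma|^4\operatorname{Re}z_\gamma .$$
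The function $s$ is even and has mean $\alpha$, and $\hat s=\alpha|z|^2$. It vanishes outside $D=G\setminus(A\cup -A)$, a set of density $1-\alpha-\delta$. Parseval's identity and sum-freeness give
$$\sum{}'|z|^2=\frac1\alpha-1,\qquad \sum{}'|z|^2\operatorname{Re}z=-1,\qquad M_2=\alpha^2\sum|z|^4.\tag{1}$$

**Lemma 5.** *We have*
$$148\alpha M_3+(48-408\alpha)M_2+9-99\alpha+327\alpha^2-96\alpha^3Q+24\alpha R^2\delta\ \ge\ 0.\tag{2}$$

*Proof.* Let $x,y$ be independent and uniform in $G$, and let $w=y-x$. Any two of $x,y,w$ are independent. Put
$$t=\frac{|A\cap(A+x)\cap(A+y)|}{|A|},\qquad S=s(x)+s(y)+s(w),$$
$$\Delta=(1-1_A(x))(1-1_A(y))(1-1_A(w)).$$
We expand the inequality
$$\mathbb E\,\Delta\,(10t-4S+3)^2\ge0.\tag{3}$$

*Terms containing $t$.* If $t>0$ then $x,y,w\in A-A$, so $\Delta t=t$. The average of $t$ given $x$ is $\alpha s(x)$, and likewise for $y$ and $w$. Also $\mathbb E\,t^2=|A|^{-2}\sum_{u,v\in A}(\alpha s(u-v))^2$. Hence
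$$\mathbb E\,t=\alpha^2,\qquad \mathbb E\,tS=3\alpha M_2,\qquad \mathbb E\,t^2=\alpha M_3.\tag{4}$$

*The other terms.* Since $x,w$ and $y=x+w$ never all lie in $A$,
$$\mathbb E\,\Delta=1-3\alpha+3\alpha^2.\tag{5}$$
Let $\sigma(y)=|A\cap(y-A)|/|A|$, so that $\hat\sigma=\alpha z^2$. As $s$ vanishes on $A$, for $k=1,2$ we have
$$\mathbb E\,\Delta s(x)^k=\mathbb E\,\Delta s(w)^k=\mathbb E\,s^k(1-2\alpha+\alpha s),\qquad \mathbb E\,\Delta s(y)^k=\mathbb E\,s^k(1-2\alpha+\alpha\sigma).$$
The real part of $\hat s-\hat\sigma$ is $2\alpha(\operatorname{Im}z)^2$. Therefore
$$\delta=\alpha(s(0)-\sigma(0))=2\alpha^2\sum{}'(\operatorname{Im}z)^2,$$
$$\mathbb E\,s(s-\sigma)=2\alpha^2\sum{}'|z|^2(\operatorname{Im}z)^2\le R^2\delta.$$
Moreover $\mathbb E\,s^2(s-\sigma)\ge0$, because $s^2$ has nonnegative Fourier transform. Finally,
$$\mathbb E\,\Delta s(x)s(y)=\mathbb E\,s(x)s(y)(1-1_A(y-x))=\alpha^2-\alpha^3Q,$$
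and the other two cross terms have the same value because $s$ is even. Thus
$$\mathbb E\,\Delta S\ge3\alpha(1-2\alpha)+3\alpha M_2-\alpha R^2\delta,\tag{6}$$
$$\mathbb E\,\Delta S^2\le3(1-2\alpha)M_2+3\alpha M_3+6\alpha^2-6\alpha^3Q.\tag{7}$$
The square in (3) equals $100t^2-80tS+60t+16S^2-24S+9$. Substituting (4)–(7) gives (2). ∎

**Lemma 6.** *For every real $h$,*
$$\sum{}'|z|^4(\operatorname{Re}z+R-2h)\ \ge\ h^2-2hR-Rh^2\Big(\frac1\alpha-1\Big).\tag{8}$$

*Proof.* Write $u=\operatorname{Re}z$. For $|z|\le R$ we have
$$|z|^2(u+R-2h)+(h^2-2hR)u+Rh^2\ge0.$$
Indeed, for fixed $|z|$ the left side is affine in $u$, and at $u=\pm|z|$ it equals $(u+R)(u-h)^2\ge0$. Multiply by $|z|^2$, sum over the nontrivial characters, and use (1). ∎

*Proof of Proposition 4.* Let $(\alpha_0,R)=(\frac5{16},\frac7{12})$ in (a) and $(\alpha_0,R)=(\frac3{10},0.597)$ in (b). Suppose that $|z_\gamma|\le R$ for all nontrivial $\gamma$.

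*Reduction to $\alpha=\alpha_0$.* A sum-free set has $\alpha\le\frac12$, so $\beta=\alpha_0/\alpha\in[0.6,1]$. For a large prime $N$, consider the sum-free set
$$A\times\{1,\dots,\lfloor\beta N\rfloor\}\subseteq G\times\mathbb Z/N\mathbb Z.$$
Its normalised Fourier coefficients are products of those of the two factors. The nontrivial ones of the interval have modulus at most $1/(\lfloor\beta N\rfloor\sin(\pi/N))$, which tends to $1/(\pi\beta)<0.54$. So the new set still obeys the bound $R$, the condition on prime factors persists, and the density is $\alpha_0+o(1)$.

All quantities in the inequalities below are bounded independently of $N$, and the contradictions we reach have fixed positive margins. We may therefore compute with $\alpha=\alpha_0$.

*(a)* The inequality $\mathbb E\,1_D(1-s)(s-\frac25)^2\ge0$ gives
$$M_3\le\tfrac95M_2-\tfrac{24}{25}\alpha+\tfrac4{25}(1-\alpha-\delta)=1.8M_2-0.19-0.16\,\delta.$$
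At $\alpha=5/16$, inequality (2) reads
$$46.25M_3-79.5M_2+\tfrac{2559}{256}-\tfrac{375}{128}Q+7.5R^2\delta\ge0.$$
We substitute the bound on $M_3$. The coefficient of $\delta$ becomes $7.5R^2-7.4<0$, so
$$\tfrac{375}{128}Q-3.75M_2<1.2086.$$
By (1), $3.75M_2=\frac{375}{128}\cdot\frac18\sum|z|^4$. Hence $\sum|z|^4(\operatorname{Re}z-\frac18)<0.413$. Removing the trivial character gives
$$\sum{}'|z|^4\big(\operatorname{Re}z-\tfrac18\big)<-0.462.$$
But (8) with $h=17/48$ shows that this sum is greater than $-0.449$, a contradiction.

*(b)* For $0<v<1$ let $U_v=\{x:s(x)>v\}$, a set containing $0$. Both $A\cap(A+x)$ and $(A+x)\cap(A+x+y)$ lie in $A+x$, so $s(x+y)\ge s(x)+s(y)-1$. Thus $U_v+U_{1-v}\subseteq D$. The stabiliser of this sumset is a proper subgroup, so it has index at least $41$. By Kneser's theorem,
$$\frac{|U_v|+|U_{1-v}|}{|G|}\le1-\alpha-\delta+\frac1{41}.$$
Multiply by $(1-2v)^2$ and integrate over $(0,1)$. This gives
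$$2\big(\alpha-2M_2+\tfrac43M_3\big)\le\tfrac13\big(1-\alpha-\delta+\tfrac1{41}\big).$$
At $\alpha=3/10$ this says $M_3\le1.5M_2-0.1375+\frac1{328}-\frac\delta8$, while (2) reads
$$44.4M_3-74.4M_2+8.73-2.592\,Q+7.2R^2\delta\ge0.$$
After substitution the coefficient of $\delta$ is $7.2R^2-5.55<0$, so
$$2.592\,Q+7.8M_2\le2.625+\tfrac{5.55}{41}<2.7604.$$
By (1), $7.8M_2=2.592\cdot\frac{13}{48}\sum|z|^4$. Hence $\sum|z|^4(\operatorname{Re}z+\frac{13}{48})<1.065$, and
$$\sum{}'|z|^4\big(\operatorname{Re}z+\tfrac{13}{48}\big)<-0.2058.$$
But (8) with $h=\frac12(0.597-\frac{13}{48})=0.163083\ldots$ shows that this sum is greater than $-0.2052$, a contradiction. ∎

## 3. What a large coefficient forces

Let $A$ be nonempty and sum-free, and let $\varphi:G\to\mathbb R/\mathbb Z$ be a homomorphism of order $q\ge2$. Write $\|\cdot\|$ for the distance to $0$ in $\mathbb R/\mathbb Z$, and put
$$\gamma=e^{2\pi i\varphi},\qquad \rho=|\widehat{1_A}(\gamma)|,\qquad \theta=\min_{x\in A}\|\varphi(x)\|.$$
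Then $\theta$ is a multiple of $1/q$. Fix $a\in A\cup-A$ with $\varphi(a)=\theta$. *No two elements of $A$ differ by $a$.*

If $\theta>0$, the set $\varphi^{-1}[\theta,1-\theta]$ contains $A$ and is partitioned into at most $\theta|G|$ *paths* $x,x+a,x+2a,\dots$. A path starts at a point with $\varphi(x)\in[\theta,2\theta)$ and continues while the real number $\varphi(x)+k\theta$ is at most $1-\theta$. The set $A$ contains no two consecutive vertices of a path.

**Lemma 7.** *If $\theta>1/4$, then $\theta\ge\alpha$, and so $(*)$ holds.*

*Proof.* Since $3\theta>1-\theta$, each path has at most two vertices. It therefore contains at most one element of $A$. ∎

**Proposition 8.** *Suppose that $\alpha\ge3/10$, $q\ge3$ and $\theta\le1/4$.*

*(i) If $\theta\le1/5$, then $\rho<0.179$.*

*(ii) If $q\ge41$, then $\rho<0.179$.*

*(iii) If $\alpha\ge5/16$ and $q\ne4$, then $\rho<0.182$.*

*Proof.* **Case $\theta=0$.** Let $f$ give the density of $A$ on each coset of $\ker\varphi$. Since $a\in\ker\varphi$, we have $f\le\frac12$. As $\gamma\ne\bar\gamma$, Parseval gives $\alpha^2+2\rho^2\le\mathbb E f^2\le\alpha/2$. Hence $\rho^2\le1/32$, and $\rho<0.177$.

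**Case $0<\theta\le1/6$.** Put $\tau=2\pi\theta$. Suppose $x_1<\dots<x_k$ lie in $(-\pi/2,\pi/2)$ and have gaps at least $2\tau$. Then
$$\cos x_i+\cos x_{k+1-i}\le2\cos\frac{x_{k+1-i}-x_i}2\le2\cos\big((k+1-2i)\tau\big).$$
Summing over $i$ gives $\sum_i\cos x_i\le\sin(k\tau)/\sin\tau$. Let $W$ be the supremum of $\sum_i\cos x_i$ over all such configurations.

Choose $\omega\in\mathbb C$ with $|\omega|=1$ and $\rho=\mathbb E\,1_A\operatorname{Re}(\omega\gamma)$. Fix $x\in G$ and write $\omega\gamma(x)=e^{i\psi}$. The set $\{\psi+j\tau: j\in\mathbb Z,\ x+ja\in A\}$ has gaps at least $2\tau$. It has period $|G|\tau$, which is $\theta|G|$ full turns. Each turn contributes at most $W$ to the sum of the cosines, so
$$\sum_{j=0}^{|G|-1}1_A(x+ja)\cos(\psi+j\tau)\le\theta|G|W.$$
Averaging over $x$ gives $\rho\le\theta W$.

If $\tau\le\pi/4$, then $\rho\le\tau/(2\pi\sin\tau)\le\sqrt2/8<0.177$. Otherwise $k\le2$, so $\rho\le\max(\theta,\ \tau\cos\tau/\pi)<0.179$. Here we used that $\tau\cos\tau<0.562$ on $[0,\pi/2]$, which follows from concavity and the tangent line at $\tau=0.86$.

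**Case $1/6<\theta\le1/4$.** Write $\theta=\frac14-y$ and $\kappa=2\cos2\pi\theta$. Then $0\le\kappa<1$ and $\kappa\le4\pi y$. Each path has at most four vertices, and at most three if $\theta>1/5$. So each path contains at most two elements of $A$.

If a path contains two elements of $A$, their $\gamma$-values have a sum of modulus at most $\kappa$. Indeed, for a pair $x-a,\ x+a$ the sum is $\kappa\gamma(x)$. A pair at distance three requires $\theta\le1/5$, and then the modulus is $2\cos(\pi-3\pi\theta)\le\kappa$.

Let $n_i|G|$ be the number of paths containing exactly $i$ elements of $A$, and put $B=n_1+\kappa n_2$. Then $\rho\le B$, $n_1+n_2\le\theta$ and $n_1+2n_2=\alpha$. For any $\alpha_0\in[\frac14,\alpha]$ we obtain
$$B\le(2-\kappa)\theta-(1-\kappa)\alpha_0\le\tfrac12-\alpha_0-2y+4\pi y\big(\alpha_0-\tfrac14+y\big).\tag{9}$$
Taking $\alpha_0=3/10$ gives $B\le b(y):=0.2-1.37y+12.6y^2$. The function $b$ is convex, and
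$$b(0.0085)<0.1893,\qquad b(1/20)=0.163,\qquad b(1/12)<0.174.$$
If $\theta\le1/5$, then $\frac1{20}\le y<\frac1{12}$, so $\rho<0.174$. This completes the proof of (i).

For (ii) and (iii) we may now assume $\theta>1/5$, that is, $y<1/20$. In each path containing two elements $x\pm a$ of $A$, replace them by the point $x$ with weight $\kappa$. This turns $1_A$ into a function $g:G\to[0,1]$ with mean $B$ and $|\hat g(\gamma)|=\rho$.

A sum of $k$ distinct $q$-th roots of unity has modulus at most $\sin(\pi k/q)/\sin(\pi/q)$. Average $g$ over the cosets of $\ker\varphi$, apply this bound to the level sets of the resulting function, and use the concavity of the sine on $[0,\pi]$. This yields
$$\rho\le\frac{\sin\pi B}{q\sin(\pi/q)}.\tag{10}$$
The denominator increases with $q$.

(ii) Paths with three vertices start in $\varphi^{-1}[\theta,1-3\theta]$, so $n_2\le4y+1/q$. Hence
$$0.3\le\alpha\le\theta+n_2\le\tfrac14+3y+\tfrac1{41},$$
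which gives $y>0.0085$. Thus $B<0.1893$, and (10) gives $\rho<0.5603/3.138<0.179$.

(iii) Since $4\pi(\frac1{16}+y)<2$, inequality (9) with $\alpha_0=5/16$ gives $B\le3/16$. The interval $(\frac15,\frac14]$ contains no multiple of $1/q$ for $q\in\{3,5,6,7\}$, so $q\ge8$. By (10),
$$\rho\le\frac{\sin(3\pi/16)}{8\sin(\pi/8)}=0.1814\ldots<0.182.\qquad∎$$

## 4. Proofs of Theorem 1 and Corollary 2

Call $A$ *good* if some homomorphism $G\to\mathbb R/\mathbb Z$ maps it into $(\frac14,\frac34)$. By Lemma 7, good sum-free sets satisfy $(*)$.

*Proof of Theorem 1(b).* Proposition 4(b) gives a nontrivial character with $\rho>0.597\cdot0.3>0.179$. Its order is at least $41$, so Proposition 8(ii) forces $\theta>1/4$. Thus $A$ is good. ∎

*Proof of Theorem 1(a).* Suppose $A$ is not good. We show that it is a union of five cosets of a subgroup of index $16$. We may assume that $A$ is a maximal sum-free set: a sum-free superset of $A$ is not good either, and if it has density $5/16$ then it equals $A$.

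Proposition 4(a) gives $\varphi\neq0$ with
$$\rho>\tfrac7{12}\alpha\ge\tfrac{35}{192}>0.182.$$
Since $\theta\le1/4$, Proposition 8 leaves only $(q,\theta)=(4,\frac14)$ and $(q,\theta)=(2,0)$. Put $K=\ker\varphi$, $A_i=A\cap\varphi^{-1}(i/q)$ and $f_i=|A_i|/|K|$.

**Order 4.** Here $f_0=0$ and $f_1+f_2+f_3\ge\frac54$. Translation by $a$ gives $f_1+f_2\le1$ and $f_2+f_3\le1$. Hence $f_1,f_3\ge\frac14$.

If $A_2$ were empty, $2\varphi$ would show that $A$ is good. So neither $A_1+A_1$ nor $A_3+A_3$ fills $\varphi^{-1}(\frac12)$, and therefore $f_1,f_3\le\frac12$. It follows that
$$f_2^2=16\rho^2-(f_1-f_3)^2>\big(\tfrac{35}{48}\big)^2-\tfrac1{16}>\tfrac49.$$
Thus $|A_i+A_i|<\frac13|K|\le\frac43|A_i|$ for $i=1,3$.

Let $H_i\le K$ be the stabiliser of $A_i+A_i$. If $A_i$ met two or more $H_i$-cosets, Kneser's theorem would give $|A_i+A_i|\ge\frac32|A_i|$. So $A_i$ lies in one coset, and
$$\tfrac14|K|\le|A_i|\le|H_i|\le|A_i+A_i|<\tfrac13|K|.$$
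Hence $[K:H_i]=4$, and $A_i$ is a full coset. Then $f_2=\frac34$, so both $A_1+A_1$ and $A_3+A_3$ equal $\varphi^{-1}(\frac12)\setminus A_2$. Therefore $H_1=H_3$, and $A$ consists of five cosets of this subgroup of index $16$.

**Order 2.** Here $A_0\ne\emptyset$, so $f_0,f_1\le\frac12$. Since $f_0+f_1=2\alpha\ge\frac58$, both are at least $\frac18$. The larger of the two equals
$$\alpha+\rho>\tfrac{19}{12}\alpha\ge\tfrac12-\tfrac1{192}.$$
In particular, $\alpha<6/19$.

*Suppose $f_1$ is the larger.* Let $H\le K$ be the stabiliser of $A_1-A_1$, and put $d=[K:H]$. Say that $A_1$ meets $u$ cosets of $H$ and $A_0$ meets $v\ge1$ cosets. As $A_0+H$ is disjoint from $A_1-A_1$, Kneser's theorem gives $2u-1+v\le d$. Hence
$$1+\tfrac1d\ge2f_1+f_0>\tfrac58+\tfrac{95}{192}=\tfrac{215}{192},$$
so $d\le8$. Also $2u\ge2f_1d>d-1$, which forces $2u=d$ and $v=1$.

Now $A_1$ misses fewer than $|K|/192<|H|/2$ points of $A_1+H$. So $A_1+A_1$, like $A_1-A_1$, is a union of $H$-cosets, and both sets avoid $A_0+H$. The single coset $A_0+H$ differs from $H$, since $H\subseteq A_1-A_1$. Therefore $A+H$ is sum-free, and $A=A+H$ by maximality. Then $\alpha=\frac14+\frac1{2d}<\frac6{19}$ forces $d=8$. So $A$ consists of five cosets of a subgroup of index $16$.

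*Suppose $f_0$ is the larger.* Let $H\le K$ be the stabiliser of $A_0-A_0$, put $d=[K:H]$, and say that $A_0$ meets $v$ cosets of $H$. As above, $3v-1\le d$. So $d\ge2$ and $1+\frac1d\ge3f_0>\frac43$, whence $d=2$. Thus $A_0$ lies in the coset $K\setminus H$ and misses fewer than $|K|/192$ of its points.

Some $H$-coset $C$ contains at least $|K|/16$ points of $A_1$. For every $x\in A_1$, the set $x+(A_1\cap C)\subseteq K$ avoids $A_0$, so $x+C=H$. It follows that $A_1\subseteq C=-C$. Hence $G/H\cong\mathbb F_2^2$, and $A$ lies in two nonzero cosets of $H$. Some homomorphism equals $\frac12$ on both, so $A$ is good, a contradiction. ∎

*Proof of Corollary 2.* Homomorphisms $\mathbb F_p^n\to\mathbb R/\mathbb Z$ have the form $\lambda/p$ with $\lambda$ linear. So Theorem 1(b) gives the first assertion and the upper bound in the second.

The set $\{k,\dots,2k-1\}\times\mathbb F_p^{n-1}$ is sum-free because $3k\le p+1$. Suppose $\lambda$ maps it into $\{k+1,\dots,p-k-1\}$. Then $\lambda(x)=cx_1$ for an integer $c$ with $0<|c|<p/2$. The target interval has length less than $p/2$, so the images form an integer progression with difference $c$. Thus $(k-1)|c|\le p-2k-2$. Since $4k>p$, this forces $c=\pm1$. But $\pm k$ lies outside the target interval, a contradiction. ∎

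## 5. The small primes

The next lemma turns an exact classification at density $\beta$ into information below that density.

**Lemma 9.** *Let $p$ be prime, let $p^3\beta$ be a positive integer, and let $\eta>0$. There is $\varepsilon>0$ with the following property. For every $n\ge3$ and every sum-free $A\subseteq\mathbb F_p^n$ of density at least $\beta-\varepsilon$, there is a sum-free $C\subseteq\mathbb F_p^n$ of density at least $\beta$ with $|A\setminus C|\le\eta p^n$.*

*Proof.* We use Green's arithmetic regularity lemma ([G]; see [Z, §6.6] for this form). For every $\xi>0$ there is $d_0=d_0(p,\xi)$ such that every $A\subseteq\mathbb F_p^n$ admits a subspace $H$ of codimension at most $d_0$ with the following property. All but a proportion $\xi$ of the cosets $x+H$ are *uniform*, meaning that all nontrivial Fourier coefficients of $(A-x)\cap H$ in $H$ have modulus at most $\xi$.

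Choose $\zeta\in(0,1)$ with $4\zeta+\sqrt{12p\zeta}\le\eta$, and take $\xi<(\zeta/2)^3$. We may assume $d_0\ge3$. Let $0<\varepsilon<\min(\zeta,\,p^{-d_0}/4)$.

Let $F$ be the union of the uniform cosets on which $A$ has density at least $\zeta/2$. Then $|A\setminus F|\le\zeta p^n$. The set $F$ is sum-free, since otherwise Fourier expansion would give at least $((\zeta/2)^3-\xi)|H|^2>0$ solutions of $x+y=z$ in $A$. If $|F|\ge\beta p^n$, take $C=F$. Otherwise $|A\triangle F|\le3\zeta p^n$.

Pass to a subspace of $H$ if necessary, so that its index $N$ satisfies $p^3\le N\le p^{d_0}$. Let $L$ be a uniformly random linear complement of $H$, and put
$$Z=|A\cap L|,\qquad X=|(A\triangle F)\cap L|.$$
The point of $L$ in a nonzero coset of $H$ is uniformly distributed in that coset. The points in two linearly independent cosets are independent. Also $0\notin A\cup F$ and $|A\cap H|\le|H|/2$. Consequently
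$$\mathbb E Z\ge(\beta-\varepsilon)N-\tfrac12,\qquad \mathbb E X\le3\zeta N,\qquad \operatorname{Var}X\le p\,\mathbb E X\le3p\zeta N.$$
Hence some $L$ satisfies
$$Z-\frac{(X-\mathbb EX)^2}{12p\zeta N}\ \ge\ \beta N-\varepsilon N-\tfrac34\ >\ \beta N-1.$$
As $\beta N$ is an integer, $Z\ge\beta N$. As $Z\le N-1$, we also get $X\le(3\zeta+\sqrt{12p\zeta})N$.

The set $C=(A\cap L)+H$ is sum-free and has density $Z/N\ge\beta$. It satisfies $|C\triangle F|=X|H|$, so $|A\setminus C|\le\eta p^n$. ∎

*Proof of Theorem 3.* Apply Lemma 9 with $\eta=10^{-3}$, taking $\beta=28/125$ for $p=5$ and $\beta=(m-1)/p$ for the other four primes $p=3m-1$. Fix $\varepsilon\le10^{-3}$ that works for all five, and let $C$ be the resulting set.

Given a nonzero linear form $\lambda$, write $f(i)$ for the density of $A$ on $\lambda^{-1}(i)$. If $j\in\lambda(A\cup-A)$, then
$$f(i)+f(i+j)\le1\quad\text{for all }i.\tag{11}$$

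*(a)* By [RZ2], $C$ is normal or a VL-set. If $\lambda(C)\subseteq\{2,3\}$, then $f(2)+f(3)\ge5(\alpha-\eta)>1$. So (11) excludes $j=0,\pm1$, and $A$ is normal.

Otherwise we may take $C=Y\times\mathbb F_5^{n-3}$. In the coordinates of [V], $Y=Y_0\cup(-Y_0)$, where
$$Y_0=(\{1\}\times P)\cup(\{2\}\times P'),$$
$$P=(\{1,2\}\times\mathbb F_5)\cup\{(0,1),(0,2)\},\qquad P'=\{(0,0),(0,1)\}.$$
One checks directly that
$$P-P=\mathbb F_5^2,\qquad P'-P=\mathbb F_5^2\setminus P,\qquad P+P=\mathbb F_5^2\setminus P'.$$
As $Y=-Y$, it follows that $Y+Y$ contains the complement of $Y$. We have $|C\setminus A|\le(\varepsilon+\eta)5^n<\frac12 5^{n-3}$, so $A$ occupies more than half of each coset $\{y\}\times\mathbb F_5^{n-3}$ with $y\in Y$. Hence $A+A$ contains the complement of $C$, and so $A\subseteq C$.

*(b)* By [RZ1], some $\lambda$ maps $C$ into $J=\{m-1,\dots,2m-1\}$. Then
$$\sum_{i\in J}f(i)\ge p(\alpha-\eta)>m-\tfrac32.\tag{12}$$
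Suppose (11) holds for some $j$ with $0\le j\le m-2$.

- If $j=0$, the sum in (12) is at most $(m+1)/2\le m-\frac32$.
- If $j\ge1$ and $m\ge6$, then $J$ contains three disjoint pairs $\{i,i+j\}$, so the sum is at most $m-2$.
- If $j\ge1$ and $m=4$, then $p=11$ and $J=\{3,\dots,7\}$. The map $x\mapsto2x$ gives $f(7)+f(3)\le1$. Together with (11), these constraints form a $5$-cycle when $j=1$, and the triangle $3,5,7$ plus the edge $4,6$ when $j=2$. In both cases the sum is at most $\frac52$.

Each case contradicts (12). So $\lambda(A)\subseteq\{m-1,\dots,p-m+1\}$. As $(m-1)/p>1/4$, Lemma 7 gives $(*)$. ∎

## References

[BPR] R. Balasubramanian, G. Prakash, D. S. Ramana, *Sum-free subsets of finite abelian groups of type III*, arXiv:0711.4317.

[CGG] P. Candela, D. González-Sánchez, D. J. Grynkiewicz, *On sets with small sumset and $m$-sum-free sets in $\mathbb Z/p\mathbb Z$*, arXiv:1909.07967.

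[DF] J.-M. Deshouillers, G. A. Freiman, *On sum-free sets modulo $p$*, Funct. Approx. Comment. Math. 35 (2006).

[DL] J.-M. Deshouillers, V. F. Lev, *Refined bound for sum-free sets in groups of prime order*, arXiv:0705.4536.

[DT] A. Davydov, L. Tombak, *Quasi-perfect linear binary codes with distance 4 and complete caps in projective geometry*, Problemy Peredachi Informatsii 25 (1989).

[G] B. Green, *A Szemerédi-type regularity lemma in abelian groups, with applications*, Geom. Funct. Anal. 15 (2005).

[GR] B. Green, I. Z. Ruzsa, *Sum-free sets in abelian groups*, Israel J. Math. 147 (2005).

[K] M. Kneser, *Ein Satz über abelsche Gruppen mit Anwendungen auf die Geometrie der Zahlen*, Math. Z. 61 (1955).

[L] V. F. Lev, *Large sum-free sets in $\mathbb Z/p\mathbb Z$*, Israel J. Math. 154 (2006).

[LS] V. F. Lev, I. D. Shkredov, *Small doubling in prime-order groups: from 2.4 to 2.6*, J. Number Theory 217 (2020).

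[R] A. Razborov, *More about sparse halves in triangle-free graphs*, arXiv:2104.09406.

[RZ1] C. Reiher, S. Zotova, *Large sum-free sets in finite vector spaces I*, arXiv:2408.11232.

[RZ2] C. Reiher, S. Zotova, *Large sum-free sets in finite vector spaces II*, arXiv:2604.02894.

[V] L. Versteegen, *The structure of large sum-free sets in $\mathbb F_p^n$*, arXiv preprint, March 2023.

[Z] Y. Zhao, *Graph Theory and Additive Combinatorics*, Cambridge University Press, 2023.
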